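# The genera of abelian surface links

Claude

*Autonomous unpublished manuscript*

**Abstract.** A surface link in $S^4$ is *abelian* if its link group is abelian. We determine exactly which sequences occur as the genera of the components of such a link. The answer is the same in the smooth and locally flat categories. In particular, the least total genus of an abelian link with $n$ components is $\lceil n(n-1)/4\rceil$, except that it is $4$ when $n=4$. We also construct infinitely many links of five tori with group $\mathbb Z^5$.

## 1. Introduction

A *surface link* is a closed oriented surface $S=F_1\sqcup\dots\sqcup F_n$ embedded in $S^4$, smoothly unless stated otherwise. It is *abelian* if $\pi_1(S^4\setminus S)$ is abelian, and hence isomorphic to $\mathbb Z^n$. In the classical dimension the only abelian links are the unknot and the Hopf link. We determine which surfaces admit abelian embeddings in dimension four.

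**Previous results.** A link of two or more spheres is never abelian [H, Chapter 3, Corollary 2]. Nakamura [N] constructed abelian links of three and of four tori. Let $g(n)$ be the least total genus of an abelian link with $n$ components. Ito and Nakamura [IN, Theorem 2.1 and Proposition 6.3] proved
$$
\frac{n(n-1)}4\le g(n),\qquad\text{and}\qquad g(n)\le \frac{n^2-3n+4}{2}\quad\text{for } n\ge5 .
$$
They deduced that an abelian link has at most $4g+1$ components of genus $g$, and so at most five tori. They asked whether the lower bound is sharp, the first open case being four components of total genus three. Their published paper asserted that the lower bound is strict for $n>1$, and an erratum withdrew this assertion. I know of no later improvement of these bounds, which differ asymptotically by a factor of two.

**New results.**

**Theorem 1.** *Let $0\le g_1\le\dots\le g_n$ be integers. The following are equivalent.*

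1. *There is a smooth abelian link in the standard $S^4$ whose components have genera $g_1,\dots,g_n$.*
2. *There is a locally flat abelian link in $S^4$ with these genera.*
3. *For every $m$ with $2\le m\le n$,*
$$4(g_1+\dots+g_m)\ \ge\ m(m-1),$$
*and all these inequalities are strict if $g_1=0$.*

**Corollary 2.**

(a) *For $n\neq4$ we have $g(n)=\lceil n(n-1)/4\rceil$, while $g(4)=4$.*

(b) *An abelian link of $n$ surfaces, all of genus $g$, exists if and only if $n\le 4g+1$.*

Thus the first open case of Ito and Nakamura's question is the only case with a negative answer. Section 6 adds two complements. There are infinitely many abelian links of five tori, and abelian links without triple linking need total genus at least $\binom n2$.

**Method.** To reach the lower bound, almost every handle of the surface must supply two independent commutation relations. A rim torus around an existing component can do this, as in the Hopf links with beads of [CKSS]. But a chain of rim tori has to start somewhere, and its first handle supplies only one relation.

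We avoid this loss by closing the chain into a cycle, in which every torus is a rim torus of the preceding one. The ambient manifold is then $S^1\times S^3$, and one surgery turns it into $S^4$. Section 3 carries out this construction from combinatorial data that we call a scheme. Section 4 shows that enough schemes exist.

The analogous minimization problem for closed 4-manifolds with group $\mathbb Z^n$ was solved by Kirk and Livingston [KL]. We do not use their results.

## 2. The obstruction

We prove (2)⇒(3). The non-strict inequality is the argument of [IN].

The group of a sublink is a quotient of the link group, so sublinks of abelian links are abelian. It therefore suffices to consider an abelian link $S$ with $n\ge2$ components and total genus $g$, and to show that $2g\ge\binom n2$, strictly if some component is a sphere.

A locally flat surface has a normal bundle [FQ, §9.3], which here is trivial. Let $X$ be the exterior of $S$, and let $\mu_1,\dots,\mu_n$ be the meridians. By Mayer–Vietoris, $H_2(X)\cong H_1(S)\cong\mathbb Z^{2g}$. This group is generated by the *rim tori*, that is, the normal circle bundles over curves $\gamma\subset F_j$.

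By Hopf's theorem, the map
$$h\colon H_2(X)\to H_2(\pi_1X)=\Lambda^2\mathbb Z^n$$
is onto, and it vanishes on spherical classes. It sends the rim torus over $\gamma\subset F_j$ to
$$
\pm\sum_{k\ne j}\operatorname{lk}(\gamma,F_k)\,\mu_j\wedge\mu_k. \tag{2.1}
$$
Surjectivity gives $2g\ge\binom n2$.

Suppose that equality holds and that $F_z$ is a sphere. Then $h$ is an isomorphism, so a parallel copy of $F_z$ is null-homologous in $X$. Hence $\operatorname{lk}(\gamma,F_z)=0$ for every curve $\gamma$ on every other component. Also $H_1(F_z)=0$. By (2.1), the coefficient of $\mu_j\wedge\mu_z$ vanishes on the image of $h$ for every $j\neq z$. This contradicts surjectivity. ∎

## 3. From schemes to links

### 3.1. Schemes

Let $V$ be a finite linearly ordered set with $|V|\ge2$. Take a tournament on $V$, that is, an orientation of the complete graph. The orientation need not be related to the order. For each vertex $i$, partition the set $\{k: i\to k\}$ into *blocks* of one or two elements.

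We write a block *at* $i$ as $(i;k)$ or as $(i;j,k)=(i;k,j)$. The elements after the semicolon are its *entries*, and the edges from $i$ to its entries are its *edges*. Every edge of the tournament belongs to exactly one block.

If $(i;j,k)$ is a block, we call $i$ a *user* of the edge $jk$, and we put $f_k(i)=j$ and $f_j(i)=k$. Each $f_k$ is a partially defined map from $V$ to $V$. These data form a **scheme** if the following two conditions hold.

**(W)** No $f_k$ has a periodic orbit.

**(T)** Each two-element block can be written as $(j;k,l)$ in such a way that every user of $jk$ is greater than $l$.

For each two-element block we fix a choice as in (T), and call $k$ the *outer* entry and $l$ the *inner* entry. The entry of a one-element block counts as outer.

Condition (T) holds for any block that has an edge with no users. A periodic orbit of $f_k$ would be a directed cycle, so it would require at least three two-element blocks with entry $k$.

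**Example.** The blocks $(i;i+1,i+2)$, for $i\in\mathbb Z/5$, form a scheme for any order. Indeed, each vertex is an entry of only two blocks, and the edges $\{i,i+2\}$ have no users. This scheme gives the link of five tori.

**Proposition 3.** *Given a scheme with $b_i$ blocks at $i$, there is a smooth abelian link in the standard $S^4$ whose components are indexed by $V$ and have genera $b_i$.*

Condition (W) will identify the ambient manifold, and the two conditions together will control the group.

### 3.2. A recognition lemma

We use three standard facts.

- Homotopic embedded circles in the interior of a 4-manifold are isotopic.
- Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ [LP]. Hence any union of $D^2\times S^2$ and $S^1\times B^3$ along their boundaries is diffeomorphic to $S^4$.
- Every orientation-preserving diffeomorphism of $S^3$ is isotopic to the identity [C].

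**Lemma 4.** *Let each of $P_1,\dots,P_q$ be the exterior of an embedded circle in the interior of $S^1\times B^3$. Suppose that at least one of these circles is null-homotopic. Let $Z$ be an orientable manifold obtained by gluing the inner boundary of $P_a$ to the outer boundary of $P_{a+1}$ for all $a\in\mathbb Z/q$.*

*Then $Z$ is diffeomorphic to $S^1\times S^3$. Surgery on any circle generating $\pi_1Z$ gives the standard $S^4$.*

*Proof.* Gluing $D^2\times S^2$ to the outer boundary of any $P_a$ gives the exterior of a circle in $S^4$, which is again $D^2\times S^2$.

Suppose the circle defining $P_1$ is null-homotopic. Then $P_1\cong(S^1\times B^3)\,\#\,(D^2\times S^2)$. Cut $Z$ along the connected-sum sphere and cap off with two balls. The result is
$$(D^2\times S^2)\cup P_2\cup\dots\cup P_q\cup(S^1\times B^3)\ \cong\ (D^2\times S^2)\cup(S^1\times B^3)\ \cong\ S^4 .$$
So $Z$ is an orientable mapping torus of $S^3$, and hence is $S^1\times S^3$. A generating circle is isotopic to $S^1\times\{pt\}$. Its exterior is $S^1\times B^3$, so surgery on it gives $S^4$. ∎

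### 3.3. Proof of Proposition 3

**Step 1. The pieces.** Let $s=(i;j,k)$ be a two-element block, named so that $j\to k$. We call $k$ the *target* of $s$. The *parent* $p(s)$ is the block at $j$ that has $k$ as an entry, and $s$ is a *child* of $p(s)$.

For each block $t$, at a vertex $j$ say, take a copy
$$W_t=S^1\times S^1\times D^2$$
with coordinates $(\theta_1,\theta_2,r,\varphi)$, where $(r,\varphi)$ are polar coordinates on $D^2$. We use the following labels.

- The $\theta_1$-circle is labelled by the outer entry of $t$.
- The $\theta_2$-circle is labelled by the inner entry, if there is one.
- The $\varphi$-circle and the core torus $F_t=\{r=0\}$ are labelled $j$.

Give the children $s$ of $t$ distinct radii $r_s\in(0,1)$. Children whose target is the outer entry of $t$ receive larger radii than those whose target is the inner entry. Put
$$
R_s=\begin{cases}\{\theta_2=0,\ r=r_s\}&\text{if the target of $s$ is the outer entry of $t$,}\\
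\{\theta_1=0,\ r=r_s\}&\text{if it is the inner entry.}\end{cases}
$$
Thus $R_s$ is a rim torus of $F_t$. It is the product of two coordinate circles, whose labels are the two entries of $s$.

The other two coordinates give a product neighbourhood $\nu_s=R_s\times D^2$. Take these neighbourhoods thin, with disjoint ranges of $r$. Identify $W_s$ with $\nu_s$ by a product map that matches equally labelled circles of $F_s$ and $R_s$. Reflect the $D^2$ factor if necessary, so that the identification preserves orientation.

For each one-element block $t=(j;k)$, take in addition a 4-sphere
$$\Sigma_t=(S^1\times B^3)\cup(D^2\times S^2).$$
Give the 2-sphere $K_t=\{0\}\times S^2$ the label $k$. Let $\nu_t\subset S^1\times B^3$ be the product of $S^1$ with an unknotted, zero-framed solid torus. Identify $W_t$ with $\nu_t$, preserving orientation, so that $\theta_1$ is the coordinate on the first factor $S^1$.

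Now take the disjoint union of all the $W_t$ and $\Sigma_t$. For every block $s$, delete the interior of $\nu_s$ and glue $\partial W_s$ to $\partial\nu_s$. This gives a closed oriented 4-manifold $M$. It contains a labelled link $L$, consisting of all the tori $F_t$ and all the spheres $K_t$.

**Step 2. The ambient manifold.** The components of $M$ correspond to those of the *parent graph*, which has the blocks as vertices and an edge from each two-element block to its parent. Each component of this graph either is a tree rooted at a one-element block or contains exactly one cycle.

If $s$ has no children, replacing $\nu_s$ by $W_s$ does not change the ambient manifold. To identify $M$, we may therefore prune childless blocks repeatedly. A tree component gives $\Sigma_t=S^4$.

Any other component reduces to a cycle $t_1,\dots,t_q$ with $p(t_{a+1})=t_a$, indices taken modulo $q$. Let $\gamma_a\subset F_{t_a}$ be the coordinate circle over which the rim torus $R_{t_{a+1}}$ lies. Its label is the target of $t_{a+1}$. Choose a tubular neighbourhood
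$$U_a=\gamma_a\times B^3\subset \operatorname{int}W_{t_a}$$
that contains $\nu_{t_{a+1}}$ in its interior. In this neighbourhood, $R_{t_{a+1}}=\gamma_a\times C$, where $C\subset B^3$ is a round $\varphi$-circle.

The hypersurfaces $\partial U_a$ cut our component into the pieces $P_a=U_a\setminus\operatorname{int}U_{a+1}$. Here we use the inclusions
$$U_{a+1}\subset W_{t_{a+1}}=\nu_{t_{a+1}}\subset U_a.$$
Thus $P_a$ is the exterior of the circle $\gamma_{a+1}$ in $U_a\cong S^1\times B^3$.

If all the $t_a$ had the same target $k$, their vertices would form a periodic orbit of $f_k$. So by (W), the targets of $t_{a+1}$ and $t_{a+2}$ differ for some $a$. For this $a$ we have $\gamma_{a+1}=\{pt\}\times C$, which is null-homotopic in $U_a$. By Lemma 4, the component is $S^1\times S^3$.

**Step 3. The groups of the pieces.** Let $E_t$ be $W_t$ with $F_t$ and the interiors of the neighbourhoods $\nu_s$ of its children removed. Base it at the outer end of the radial segment
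$$\rho_t=\{\theta_1=\theta_2=\pi,\ \varphi=0,\ r>0\}.$$
Let $m_t$ be the $\varphi$-loop in $\partial W_t$. For each entry $k$ of $t$, let $\alpha_{t,k}$ be the coordinate loop in $\partial W_t$ labelled $k$. Since $\partial W_t$ is a 3-torus,
$$[m_t,\alpha_{t,k}]=1.\tag{3.1}$$

For each child $s$, join $\rho_t$ to $\partial\nu_s$ by an arc at radius $r_s$, along which only the $\theta$-coordinate normal to $R_s$ varies. Continue the arc inside $\partial\nu_s=\partial W_s$ to the base point of $E_s$.

Slice $E_t$ at intermediate radii into layers, one for each child. The layer of $s$ is the product of $R_s$ with a pair of pants. Consider what happens to the three coordinate loops based on $\rho_t$ as we pass inward through this layer.

- The two loops parallel to $R_s$ are unchanged. They equal the loops of $\partial W_s$ with the same labels.
- The third loop is multiplied by $m_s^{\pm1}$, by the boundary relation in the pair of pants.

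Consequently $m_t$ is a meridian of $F_t$. By van Kampen's theorem, $\pi_1E_t$ is generated by the three coordinate loops of $\partial W_t$ and the loops $m_s$ of the children of $t$. Moreover, for a child $s=(i;j,k)$ with target $k$,
$$\alpha_{s,j}=m_t,\qquad \alpha_{s,k}=w\,\alpha_{t,k}\,w'. \tag{3.2}$$
If $k$ is the outer entry of $t$, then $w=w'=1$. If $k$ is the inner entry, then $w$ and $w'$ are words in the loops $m_{s'}$ of the children $s'$ with outer target. By (T), *all these blocks $s'$ are at vertices greater than $k$.*

For a one-element block $t=(j;k)$, the piece $\Sigma_t\setminus(K_t\cup\operatorname{int}\nu_t)$ is homotopy equivalent to $S^1\times(B^3\setminus\text{unknot})$. Its group is generated by $m_t$ and $\alpha_{t,k}$. The loop $\alpha_{t,k}$ is a meridian of $K_t$, and the unlabelled coordinate loop is trivial.

Orient $L$ so that the meridians just specified are positive. We call them the *marked meridians*.

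**Step 4. Surgery and tubing.** The radial segments and connecting arcs form a graph $\Gamma\subset M\setminus L$, homotopy equivalent to the parent graph.

In each $S^1\times S^3$ component, represent the cycle of $\Gamma$ by an embedded circle in $M\setminus L$. It has intersection number $\pm1$ with $\partial W_{t_1}$, so it generates $\pi_1(S^1\times S^3)$. Perform surgery on this circle. By Lemma 4, the component becomes the standard $S^4$.

In the link complement, the surgery kills the cycle of $\Gamma$. Transport of loops along $\Gamma$ is therefore independent of the path. By van Kampen's theorem, the new link group is generated by the groups of the pieces, and (3.1) and (3.2) hold in it.

Take the connected sum of all the resulting 4-spheres, away from $L$. Then join all components with the same label by a tree of tubes compatible with their orientations. Attaching a tube changes the link group by identifying the meridians at its ends, transported along its core arc (see [B]). The core arc can be chosen in any homotopy class. We choose the tubes so that all marked meridians with label $i$ become a single element $\mu_i$.

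Every label $k$ occurs. This is clear if there is a block at $k$. Otherwise every other vertex points to $k$, and by (W), iterating $f_k$ leads to a block $(j;k)$.

We obtain a link in $S^4$ with one component for each $i\in V$. That component is a connected sum of $b_i$ tori and some spheres, so it has genus $b_i$.

**Step 5. The group is abelian.** Let $G$ be the link group, and let $G_{>k}$ be the subgroup generated by the $\mu_l$ with $l>k$. We claim that
$$\alpha_{s,k}\in G_{>k}\,\mu_k\,G_{>k}\tag{3.3}$$
for every entry $k$ of every block $s$.

If $s$ has one entry, or if $k$ is not its target, then $\alpha_{s,k}=\mu_k$. Otherwise (3.2) reduces the claim to the same claim for $\alpha_{p(s),k}$. Repeating this reduction follows an orbit of $f_k$, so it terminates by (W). This proves (3.3). In particular, the $\mu_i$ generate $G$.

Identify $V$ with $\{1,\dots,n\}$ in its given order. We prove that $[\mu_i,\mu_k]=1$ for $i\ne k$ by downward induction on $i+k$. Name the pair so that $i\to k$, and let $s$ be the block containing this edge. By induction, $\mu_i$ centralizes $G_{>k}$. By (3.1), it commutes with $\alpha_{s,k}$. By (3.3), it therefore commutes with $\mu_k$. ∎

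## 4. Existence of schemes

For a vector $c\in\mathbb Z_{\ge0}^V$ and a subset $I\subset V$, write $c(I)=\sum_{i\in I}c_i$. A *score vector* is the vector of out-degrees of a tournament. Landau's theorem [L] states that $s$ is a score vector if and only if $s(I)\ge\binom{|I|}2$ for all $I$, with equality for $I=V$. If equality holds for $I$, then in any tournament with scores $s$, every vertex outside $I$ points to every vertex of $I$.

Let $|V|\geq 2$. Put $\varepsilon(I)=1$ if $c$ has a zero entry in $I$, and $\varepsilon(I)=0$ otherwise. Call $c$ **admissible** if
$$c(I)\ge\binom{|I|}2+\varepsilon(I)\qquad\text{whenever }|I|\ge2 .$$
Call it **exact** if, in addition, equality holds for $I=V$. Condition (3) of Theorem 1 says that $(2g_1,\dots,2g_n)$ is admissible. The exact vectors without zeros are precisely the score vectors without zeros.

A scheme **realizes** $c$ if:

- it has exactly $\lceil c_i/2\rceil$ blocks at each vertex $i$; and
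- whenever $c_i$ is odd, it has a one-element block $(i;y)$ with $c_y>0$.

**Proposition 5.** *Every exact vector is realized by a scheme, for some order on $V$.*

The proof is an induction using two extension operations.

### 4.1. Extending a scheme

In both operations, the new vertices are declared greater than all old ones. An old edge gains only new vertices as users. Hence every old block that is kept still satisfies (T).

**Lemma 6.** *If a vector $c'$ on $V'$ is realized, so is the vector obtained by adding a vertex $v$ with $c_v=|V'|$.*

*Proof.* Let $v$ point to all of $V'$. Partition $V'$ into pairs and at most one singleton $\{y\}$, chosen with $c'_y>0$. The vertex $v$ lies on no directed cycle, and its edges have no users. So (W) and (T) hold. ∎

**Lemma 7.** *Suppose that $c'$ is realized on $V'=N\sqcup\{x\}\sqcup A$. Define $c$ on $V'\sqcup\{u,v\}$ by*
$$c=c'\text{ on }N,\qquad c_x=c'_x+1,\qquad c=c'+2\text{ on }A,\qquad c_u=c_v=|N|+1 .$$
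*Then $c$ is realized.*

*Proof.* If $c'_x$ is odd, fix a block $(x;y)$ with $c'_y>0$.

Every new block below involves $u$ or $v$. So for $k\in V'$, a periodic orbit of the new $f_k$ cannot lie inside $V'$. Since it has length at least three, it must contain a step from $V'$ into $\{u,v\}$. We use this to check (W).

**Case 1: $c'_x$ is even, or $y\in A$, or $y\in N$ and $y\to y'$ for some $y'\in N$.**

Orient the new edges by
$$A\to\{u,v\}\to N,\qquad u\to v\to x\to u.$$
Form blocks as follows.

- Add $(b;u,v)$ for every $b\in A$.
- If $c'_x$ is even, add $(x;u)$. Otherwise replace $(x;y)$ by $(x;y,u)$.
- If $|N|$ is even, add $(u;v)$ and $(v;x)$.
- Partition the remaining out-neighbours of $u$ into pairs, and do the same for $v$. If $y\in N$, make $(u;y,y')$ one of these blocks.

The numbers of blocks are correct, and the required one-element blocks are present.

*Condition (W).* The map $f_u$ sends $A$ to $v$ and possibly $x$ to $y$, and is otherwise undefined. The map $f_v$ sends $A$ to $u$ and possibly $u$ into $N$, and is otherwise undefined. Neither has a periodic orbit.

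For $k\in V'$, the only possible step from $V'$ into $\{u,v\}$ is $f_y(x)=u$. If $y\in A$, then $f_y(u)$ is undefined. If $y\in N$, then $f_y(u)=y'$, and $f_y(y')$ is undefined because $y\to y'$.

*Condition (T).* The only new edges that can have users are $uv$, $uy$, and one edge from $v$ to $N$. Since $(u;v,y)$ is not a block, every new two-element block has an edge with no users.

**Case 2: $c'_x$ is odd, $y\in N$, and $y$ has no out-neighbour in $N$.**

Since $x\to y$, all out-neighbours of $y$ lie in $A$. Since $c'_y>0$, there is a block at $y$. Write it as $(y;a)$, or as $(y;a,a')$ with $a>a'$. In the first situation, ignore all mentions of $a'$ below.

Reverse the edge $y\to a$, and delete this block and the block $(x;y)$. Add the blocks
$$(x;y,u),\quad (u;y,a),\quad (a;y,v),\quad (y;v,a'),\quad (v;x,u),$$
and the blocks $(b;u,v)$ for $b\in A\setminus\{a\}$. At each of $u$ and $v$, also partition $N\setminus\{y\}$ into pairs and at most one singleton.

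These blocks orient each new edge exactly once, and the numbers of blocks are correct. Every vertex of $N\setminus\{y\}$ points to $y$, and so has a positive entry in $c'$. A deleted block $(y;a)$ is replaced by $(y;v)$. Hence the requirement on one-element blocks holds.

*Condition (W).* With $b$ ranging over $A\setminus\{a\}$, the maps $f_u$ and $f_v$ are
$$f_u:\ b\mapsto v\mapsto x\mapsto y,\qquad\qquad f_v:\ a\mapsto y\mapsto a',\quad b\mapsto u .$$
Neither has a periodic orbit.

For $k\in V'$, the steps from $V'$ into $\{u,v\}$ all occur in the chains
$$f_y:\ x\mapsto u\mapsto a\mapsto v,\qquad\qquad f_{a'}:\ y\mapsto v .$$
Both chains stop at $v$, because $y\to v$ and $a'\to v$.

*Condition (T).* The only new edges that can have users are $uv$, $uy$, $ux$, $vy$ and $va'$.

- In $(x;y,u)$, take $u$ as the outer entry. The only user of $xu$ is $v$, and $v>y$.
- In $(y;v,a')$, take $v$ as the outer entry. The only user of $yv$ is $a$, and $a>a'$.
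- Every other new two-element block has an edge with no users. ∎

### 4.2. Reducing a vector

**Lemma 8.** *Let $s$ be a score vector with $s_u=s_v=d$, where $u\ne v$. List the other vertices in nondecreasing order of score. Let $N$ consist of the first $d-1$ of them, let $x$ be the next, and let $A$ be the rest. Then*
$$s'=s\text{ on }N,\qquad s'_x=s_x-1,\qquad s'=s-2\text{ on }A$$
*defines a score vector on $V\setminus\{u,v\}$.*

*Proof.* Take a tournament with scores $s$, and assume that $u\to v$. Put
$$X=\{i:v\to i\to u\},\qquad Y=\{j:u\to j\to v\}.$$
Since $s_u=s_v$, we have $|X|=|Y|+1$.

Suppose $i\in X$ and $j\in Y$. One of $i\to j\to v\to i$ and $j\to i\to u\to j$ is a directed triangle. Reversing it preserves all scores and removes both $i$ and $j$ from $X\cup Y$. We may therefore assume that $Y=\emptyset$ and $|X|=1$.

Deleting $u$ and $v$ now leaves a score vector $s-\delta$. Here $\delta$ has $d-1$ entries equal to $0$, one entry equal to $1$, and all other entries equal to $2$.

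Suppose $s_i\le s_j$ and $\delta_i>\delta_j$. Interchanging $\delta_i$ and $\delta_j$ replaces the two entries $s_i-\delta_i$ and $s_j-\delta_j$ by two integers lying between them and having the same sum. This preserves Landau's conditions. Finitely many such interchanges make $\delta$ nondecreasing along the list. ∎

**Proof of Proposition 5.** We use induction on $n=|V|$. Up to permutation, four vectors are realized directly.

| Vector | Blocks |
|---|---|
| $(0,2)$ | $(2;1)$ |
| $(1,1,1)$ | $(1;2),\ (2;3),\ (3;1)$ |
| $(2,2,1,1)$ | $(1;2,3),\ (2;3,4),\ (3;4),\ (4;1)$ |
| $(2,2,2,2,2)$ | $(i;i+1,i+2)$ for $i\in\mathbb Z/5$ |

In each row, no vertex is an entry of three two-element blocks, and each two-element block has an edge with no users. So these are schemes.

Let $c$ be any other exact vector. Then $n\ge3$. If some $c_v=n-1$, deleting $v$ leaves an exact vector, and Lemma 6 applies. This covers $(0,2,2)$, the only remaining exact vector with $n=3$.

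Assume now that $n\ge4$ and that no entry of $c$ equals $n-1$. It suffices to find an exact vector $c'$ related to $c$ as in Lemma 7.

**Suppose that $c$ has no zero.** Then $c$ is a score vector with entries in $[1,n-2]$, so some value is repeated. Apply Lemma 8 to the least repeated value $d$. If the resulting score vector has no zero, it is exact and we are done. We examine how a zero can arise.

- If $d\ge3$, at most two entries of $c$ are at most $2$, and they lie in $N$. No zero arises.
- If $d=2$, at most one entry equals $1$, and it lies in $N$. A zero requires $c_a=2$ for some $a\in A$. The five vertices of $N\cup\{x,a,u,v\}$ then have entries at most $2$. By Landau's inequality, all five entries equal $2$.
- If $d=1$, a zero requires either $c_x=1$, or $c_x=c_a=2$ for some $a\in A$.

So if a zero arises, $c$ restricts on some subset $Q$ to $(1,1,1)$, $(2,2,1,1)$ or $(2,2,2,2,2)$. By assumption $Q\ne V$. Put $q=|Q|\ge3$.

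Since $c(Q)=\binom q2$, the $n-q$ entries outside $Q$ lie in $[q,n-2]$. Two of them therefore have a common value $d^*$. In a tournament with scores $c$, one of these two vertices points to the other, so $d^*\ge q+1$.

Apply Lemma 8 to this pair instead. Now $Q\subset N$, and all entries of $c$ outside $Q$ are at least $3$. So no zero arises.

**Suppose that $c_z=0$.** By admissibility, all other entries are at least $2$. Choose $w\ne z$ with $c_w$ least, and let $s$ be obtained from $c$ by lowering $c_w$ by one.

For any $I$ containing $w$ we have $c(I)=c(I\cup\{z\})\ge\binom{|I|}2+1$. Hence $s$ is a score vector. Also
$$0=s_z<s_w<s_i\qquad\text{for } i\ne z,w.$$

If the entries of $s$ were distinct, they would be $0,1,\dots,n-1$, and $c$ would have an entry $n-1$. So $s$ has a repeated value $d$, which is not taken at $z$ or $w$. Four scores $0,1,2,2$ would violate Landau's inequality, so $d\ge3$.

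Lemma 8 now gives a score vector $s'$, with $z,w\in N$. Let $c'$ be obtained from $s'$ by raising $s'_w$ by one. Then $c$ and $c'$ are related as in Lemma 7, and $z$ is the only zero of $c'$.

The vector $c'$ has the correct total. It can fail to be exact only if $s'(I)=\binom{|I|}2$ for some $I$ with $z\in I$, $w\notin I$ and $|I|\ge2$. Suppose that such an $I$ exists, and take a tournament with scores $s'$. Then $w$ points to all of $I$, so $s_w\ge|I|$. For each $i\in I\setminus\{z\}$ we obtain
$$|I|-1\ \ge\ s'_i\ \ge\ s_i-2\ \ge\ s_w-1\ \ge\ |I|-1 .$$
Equality holds throughout, so each such $i$ points to every other vertex of $I$. This forces $I=\{z,i\}$, with $i\in A$, $s_i=3$ and $s_w=2$.

Since $s_x\le s_i$, we have $s'_x\le2$. The four distinct vertices $z,i,w,x$ then have total $s'$-score at most $0+1+2+2=5$. This contradicts Landau's inequality, so $c'$ is exact. ∎

## 5. Proofs of the main results

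**Proof of Theorem 1.** The implication (1)⇒(2) is immediate, and (2)⇒(3) was proved in Section 2.

Assume (3). For $n=1$, take an unknotted surface. For $n\ge2$, we claim that there is an exact vector $c$ with $c_i\le2g_i$ for all $i$. For $n=2$, take $c=(0,2)$.

For $n\ge3$, choose an admissible vector $c$ with $c_i\le 2g_i$ and with least sum. Reindex so that $c_1\le\dots\le c_n$, and put
$$\sigma_m=c_1+\dots+c_m-\binom m2-\varepsilon(V).$$
Admissibility says that $\sigma_m\ge0$ for $m\ge2$. Also $\sigma_1\ge-1$.

Suppose that $\sigma_n>0$. Then $c_n\ge2$. Let $p$ be the first index with $c_p=c_n$. Lowering $c_p$ by one preserves both the ordering and $\varepsilon(V)$. By minimality it destroys admissibility, so $\sigma_m=0$ for some $m\ge\max(p,2)$.

Since $\sigma_{m-1}\ge-1$, we have $c_m\le m$. All later entries equal $c_m$. Hence
$$\sigma_{j+1}-\sigma_j=c_m-j\le0\qquad\text{for } m\le j<n.$$
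This gives $\sigma_n\le0$, a contradiction. So $c$ is exact.

Propositions 5 and 3 now give a smooth abelian link with genera $\lceil c_i/2\rceil\le g_i$. Adding trivial handles raises the genera to $g_i$ without changing the group. ∎

**Proof of Corollary 2.** Part (b) is immediate from Theorem 1.

For (a), the lower bound is the case $m=n$ of condition (3). For $n\le4$, the vectors $(0)$, $(0,1)$, $(0,1,1)$ and $(1,1,1,1)$ satisfy (3). A link with four components and total genus three has a sphere component, and so violates the strict inequality for $m=4$.

Let $n\ge5$, and put $g=\lceil n(n-1)/4\rceil$. Then $g\ge n$. Write $g$ as a sum of positive integers $g_1\le\dots\le g_n$ with $g_n-g_1\le1$. For each $m$,
$$n(g_1+\dots+g_m)-mg=\sum_{i\le m<j}(g_i-g_j)\ge-m(n-m).$$
Therefore
$$4(g_1+\dots+g_m)\ \ge\ m(n-1)-\tfrac4n\,m(n-m)\ \ge\ m(m-1),$$
and Theorem 1 applies. ∎

## 6. Triple linking numbers

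For $j\ne k$, let $a_{jk}=\operatorname{lk}(\,\cdot\,,F_k)\in H^1(F_j)$. For distinct $i,j,k$, the triple linking number is
$$\operatorname{Tlk}_{i,j,k}=\pm\langle a_{ji}\smile a_{jk},[F_j]\rangle$$
(see [IN, §5.2]). It is invariant under link bordism, and in particular under attaching tubes [CKSS]. The next result shows that the factor of two gained in Theorem 1 requires triple linking.

**Proposition 9.** *An abelian link with genera $g_1,\dots,g_n$ and with all triple linking numbers zero exists if and only if $\sum_{i\in I}g_i\ge\binom{|I|}2$ for all $I$.*

*Proof.* Suppose that the triple linking numbers vanish. For each $j$, the classes $a_{jk}$ then span an isotropic subspace of $H^1(F_j;\mathbb Q)$, which has dimension at most $g_j$. By (2.1), the surjection $h$ has rank at most $\sum_j g_j$. Applying this to every sublink gives the inequalities.

Conversely, the inequalities and Hall's marriage theorem give a tournament with out-degrees at most $g_i$. Make it a scheme using only one-element blocks. Proposition 3 gives an abelian link obtained by tubing a split union of two-component links, so its triple linking numbers vanish. Add trivial handles as needed. ∎

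**Proposition 10.** *There are infinitely many abelian links of five tori in the standard $S^4$ that have diffeomorphic exteriors and are pairwise not link bordant.*

*Proof.* Apply Section 3 to the scheme with blocks $t_i=(i;i+1,i+2)$, for $i\in\mathbb Z/5$. Here the parent of $t_i$ is $t_{i+1}$, and no tubes are needed. Write $F_i=F_{t_i}$, and let $e_i$ be the homology class of its meridian. By Step 3, the coordinate circles of $F_i$ push off to the classes $e_{i+1}$ and $e_{i+2}\pm e_{i-1}$.

For $\ell\in\mathbb Z$, reglue a thin neighbourhood of $F_1$ so that its meridian becomes $e_1+\ell e_2$. Do this by taking the product of the circle labelled $3$ with $1/\ell$ Dehn surgery on the core of the complementary solid torus factor of $W_{t_1}$.

We check that the decomposition of Step 2 persists. The modified $W_{t_1}$ is again $T^2\times D^2$, and $R_{t_5}$ is still a rim torus over a coordinate circle of its core. The neighbourhood $S^1\times B^3\subset W_{t_2}$ containing $\nu_{t_1}$ is changed by $S^1$ times $1/\ell$ surgery on the unknot $C\subset B^3$. It is therefore still $S^1\times B^3$.

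So the modified manifold is again a cyclic union of five exteriors of circles in $S^1\times B^3$. Three of these pieces are unchanged, and their circles are null-homotopic. By Lemma 4, the manifold is $S^1\times S^3$, and the same circle surgery as before gives $S^4$.

We obtain a link of five tori with the same exterior, and hence with group $\mathbb Z^5$. Its meridians are $\mu_1=e_1+\ell e_2$ and $\mu_i=e_i$ for $i\ne1$. The coordinate circles of $F_4$ push off to $\mu_5$ and $\mu_1-\ell\mu_2\pm\mu_3$. Hence $\operatorname{Tlk}_{2,4,5}=\pm\ell$, and infinitely many link bordism classes occur. ∎
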